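\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbf{M}}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The sharp Li-Yau bound without the heat kernel]{The sharp Li-Yau bound on compact manifolds without the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive solution of the heat equation on a closed manifold with $\Ric\ge -K$. Qi S. Zhang proved that the Li-Yau bound holds for $u$ with $\alpha=1$, up to an error term depending on $K$, the dimension, the diameter and the time. His proof, and the simplified one by Song, Wu and Zhu, pass through two-sided Gaussian bounds for the heat kernel. We give a short, self-contained proof which uses only Bochner's formula, the maximum principle and one integration along a geodesic. It yields the same inequality with explicit constants.
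\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a complete $n$-dimensional Riemannian manifold with $\Ric\ge -K$, where $K\ge0$, and let $u>0$ solve $\pa_t u=\Delta u$ on $\M\times(0,\infty)$. The gradient bound of Li and Yau \cite{LY} reads
\begin{equation}\label{LY}
\frac{|\nb u|^2}{u^2}-\alpha\frac{\pa_t u}{u}\le \frac{n\alpha^2}{2t}+\frac{n\alpha^2K}{2(\alpha-1)},\qquad \alpha>1 .
\end{equation}
At $\alpha=1$ the left side becomes $-\Delta\ln u$, but \eqref{LY} survives this limit only if $K=0$. Refinements for $K>0$ can be found in \cite{Dav,Ha,Ya,BQ,LX,BBG}, and the search for a sharp form is Problem 10.5 in \cite{CLN}.

Zhang \cite{Z} showed that $\alpha=1$ is admissible when $\M$ is compact. He first bounds $|\nb\ln G|$, where $G$ is the heat kernel. This uses Hamilton's gradient estimate \cite{Ha}, together with Gaussian upper and lower bounds and volume comparison for small time, and the Harnack inequality for large time. An integral iteration then bounds $-\Delta\ln G$, and an argument of Yu and Zhao \cite{YZ} carries the result over to all positive solutions. Song, Wu and Zhu \cite{SWZ} replaced the iteration by the maximum principle and kept the other steps. Theirs is the simplest earlier proof known to us. More recently, Goffi and Pediconi \cite[Theorem 4.1]{GP} obtained $-\Delta\ln u\le \frac n{2t}+2K\ln\frac Au$ for $u\le A$ by a duality method. That is a different bound, since its right side depends on the solution.

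In this note we prove Zhang's theorem \cite[Theorem 1.1]{Z} directly for the given solution, in the following form.

\begin{theorem}\label{main}
Let $(\M,g)$ be a connected, compact $n$-dimensional Riemannian manifold without boundary, with diameter $D$ and $\Ric\ge -Kg$, $K\ge 0$. Every positive solution $u$ of the heat equation on $\M\times(0,\infty)$ satisfies
\begin{equation}\label{sly}
\begin{aligned}
-t\Delta\ln u&=t\left(\frac{|\nb u|^2}{u^2}-\frac{\pa_t u}{u}\right)\\
&\le \frac n2+\sqrt{2nK(1+Kt)(1+t)}\,D+\sqrt{K(1+Kt)(C_1+C_2K)t},
\end{aligned}
\end{equation}
with $C_1=2n^2$ and $C_2=n^2/2$.
\end{theorem}

\begin{remark}
Inequality \eqref{sly} is exactly the one in \cite{Z}, including the coefficient of $D$. There $C_1$ and $C_2$ are unspecified dimensional constants.
\end{remark}

Here is the idea of the proof. To bound $|\nb\ln u|$ at time $T$, Hamilton's argument only needs to compare $\max u(\cdot,T/2)$ with $u(x,T)$. The earlier proofs estimate the numerator and the denominator of this ratio separately, which is why they need the heat kernel and the volumes of balls. But the earlier time is in the numerator, so a Harnack inequality bounds the ratio itself, for any positive solution. Running the Harnack path for the time $T/(2(1+T))$ handles small and large $T$ together and produces precisely the right side of \eqref{sly}. Moreover, a single maximum principle computation, with a parameter $\delta$, supplies both the Harnack inequality ($\delta=1/2$) and the final estimate ($\delta=0$). Thus the heat kernel, the Gaussian bounds, volume comparison, the division into time ranges and the transfer argument of \cite{YZ} all drop out.

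The individual computations below are classical, and we reproduce them so that no estimate has to be quoted. Step 1 follows Li and Yau \cite{LY}. Its case $\delta=0$ is the argument of \cite{SWZ}, and its case $\delta=1/2$ gives Davies' form \cite{Dav} of \eqref{LY} with $\alpha=2$. The integration in Step 2 is that of \cite{LY}, and Step 3 is Hamilton's estimate \cite{Ha}. The plan of controlling the curvature term by Hamilton's estimate on $[T/2,T]$ and the diameter is due to Zhang \cite{Z}, who also used the Harnack inequality for the heat kernel at large times. Our contribution is the shortcut described above.

\section{Proof of the theorem}

\begin{proof}
It suffices to prove \eqref{sly} for $u(\cdot,\cdot+\epsilon)$ and let $\epsilon\to0$. So we may assume that $u$ is smooth and positive on $\M\times[0,\infty)$. Set
\[
f=\ln u,\qquad P=|\nb f|^2,\qquad Y=-\Delta f,\qquad L=\pa_t-\Delta-2\nb f\cdot\nb .
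\]
The heat equation becomes $\pa_t f=\Delta f+|\nb f|^2=P-Y$. Hence $Lf=-P$ and, differentiating in time, $L(P-Y)=0$. Since $\pa_tP=2\nb f\cdot\nb(\Delta f+P)$, Bochner's formula gives $LP=-2|\Hess f|^2-2\Ric(\nb f,\nb f)$. Using $|\Hess f|^2\ge Y^2/n$, we obtain
\begin{equation}\label{boch}
Lf=-P,\qquad LY=LP\le 2KP-\frac2nY^2 .
\end{equation}
Fix $T>0$.

\medskip
\noindent\emph{Step 1.} We claim that for $0\le\delta<1$,
\begin{equation}\label{key}
\max_{\M\times[0,T]}t\,(Y-\delta P)\le\frac{n}{2(1-\delta)}+\max_{\M\times[0,T]}t\left(\sqrt{nKP}-\delta P\right).
\end{equation}
The right side is positive, so we may suppose that the left side is positive too. At a point where it is attained we have $t>0$, $Y>0$ and, by \eqref{boch},
\[
0\le L\big(t(Y-\delta P)\big)\le Y+\frac{2(1-\delta)t}{n}\left(nKP-Y^2\right).
\]
This says that $Y^2\le aY+b^2$, where $a=\frac{n}{2(1-\delta)t}$ and $b=\sqrt{nKP}$. Therefore $Y\le a+b$ at that point. Subtracting $\delta P$ and multiplying by $t$ proves \eqref{key}.

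\medskip
\noindent\emph{Step 2.} Take $\delta=1/2$ in \eqref{key} and note that $\sqrt{nKP}-P/2\le nK/2$. As $T$ is arbitrary, we get $Y-P/2\le n/t+nK/2$ for all $t>0$, that is,
\[
\pa_t f\ge\frac P2-\frac nt-\frac{nK}2 .
\]
Let $0<\tau\le T/2$. Join any two points $y,z\in\M$ by a minimal geodesic $\gamma$ parametrized on $[T/2,\,T/2+\tau]$, so that $|\gamma'|\le D/\tau$. Then
\[
\frac{d}{dt}f(\gamma(t),t)\ge\frac P2-\frac D\tau\sqrt P-\frac{2n}T-\frac{nK}2\ge-\frac{D^2}{2\tau^2}-\frac{2n}T-\frac{nK}2 .
\]
Choose $y$ to maximize $f(\cdot,T/2)$ and $z$ to minimize $f(\cdot,T/2+\tau)$, and integrate. Since $\min u(\cdot,t)$ is nondecreasing in $t$, we find
\begin{equation}\label{har}
\max f(\cdot,T/2)-\min f(\cdot,T)\le\frac{D^2}{2\tau}+n\tau\left(\frac2T+\frac K2\right).
\end{equation}
For $\tau=\frac{T}{2(1+T)}$ the last term equals $n\,\frac{1+KT/4}{1+T}$. Hence
\begin{equation}\label{osc}
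\max f(\cdot,T/2)-\min f(\cdot,T)\le\frac{(1+T)D^2}{T}+n\left(1+\frac K4\right).
\end{equation}

\medskip
\noindent\emph{Step 3.} On $\M\times[T/2,T]$ let $F=(t-T/2)P+(1+KT)f$. By \eqref{boch},
\[
LF\le\big(1+2K(t-T/2)\big)P-(1+KT)P\le0 .
\]
The maximum principle gives $F(x,T)\le\max F(\cdot,T/2)$, which means that
\begin{equation}\label{ham}
T^2P(x,T)\le 2T(1+KT)\big(\max f(\cdot,T/2)-f(x,T)\big).
\end{equation}
Insert \eqref{osc} and recall that $T$ is arbitrary. For all $t>0$ we obtain
\begin{equation}\label{grad}
t^2P\le B(t):=(1+Kt)\left[2(1+t)D^2+n\left(2+\frac K2\right)t\right].
\end{equation}

\medskip
\noindent\emph{Step 4.} Take $\delta=0$ in \eqref{key}. Since $B$ is increasing, \eqref{grad} gives
\[
T\,Y(x,T)\le\frac n2+\sqrt{nK\,B(T)} .
\]
Here
\[
nK\,B(T)=2nK(1+KT)(1+T)D^2+K(1+KT)\left(2n^2+\frac{n^2}2K\right)T,
\]
so \eqref{sly} follows from $\sqrt{p+q}\le\sqrt p+\sqrt q$.
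\end{proof}

We end with two by-products of the argument. Both concern points raised in the remarks of \cite{Z}, and neither is needed for the theorem.

\begin{remark}[Convex boundary]
For a convex boundary and the Neumann condition, \cite{Z} indicates a version of \eqref{sly} whose constants depend on the boundary. The proof above gives \eqref{sly} with no change in the constants, $D$ being the intrinsic diameter.

Indeed, let $\pa\M$ be smooth, with outer normal $\nu$ and second fundamental form $\Pi\ge0$, and let $\pa_\nu u=0$. Then $\pa_\nu f=0$ and $\pa_\nu Y=\pa_\nu P=-2\Pi(\nb f,\nb f)\le0$. So the functions $t(Y-\delta P)$, $F$ and $-u$, to which we applied the maximum principle, have nonpositive normal derivative. If such a function attains its maximum on $\pa\M$, its gradient must vanish there. Its Hessian is then nonpositive in all inward directions, and hence in all directions. Thus boundary maxima can be treated exactly like interior ones. In Step 2, one takes for $\gamma$ a constant speed curve of length at most $D+\eta$ and lets $\eta\to0$.
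\end{remark}

\begin{remark}[Large time]
The right side of \eqref{sly} is $O(t)$ as $t\to\infty$, and \cite{Z} expects a bound of order $o(t)$. In fact $-t\Delta\ln u\le C(n,K,D)$ for all $t>0$.

To see this we use Moser's oscillation argument \cite{Mo}. By \eqref{har} with $T=2$ and $\tau=1$, every positive solution $v$ satisfies
\[
\max v(\cdot,2)\le\max v(\cdot,1)\le H\min v(\cdot,2),\qquad H=e^{D^2/2+n+nK/2}.
\]
For $j\ge1$, let $a_j$ and $b_j$ be the maximum and minimum of $u(\cdot,2j)$. Taking $v=u(\cdot,\cdot+2j)-c$ and letting $c\uparrow b_j$ gives $a_{j+1}-b_j\le H(b_{j+1}-b_j)$. Hence
\[
a_{j+1}-b_{j+1}\le(1-H^{-1})(a_{j+1}-b_j)\le(1-H^{-1})(a_j-b_j).
\]
As $a_1\le Hb_1$ and $b_j\ge b_1$, it follows that $\ln(a_j/b_j)\le (a_j-b_j)/b_1\le H(1-H^{-1})^{j-1}$. For $t\ge4$, we take $j=\lfloor t/4\rfloor$ and deduce from \eqref{ham} that
\[
t^2P\le 2t(1+Kt)\,H\,(1-H^{-1})^{\lfloor t/4\rfloor-1}.
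\]
Together with \eqref{grad} for $t\le4$, this bounds $t^2P$ on $\M\times(0,\infty)$ in terms of $n$, $K$ and $D$. Now apply \eqref{key} with $\delta=0$.
\end{remark}

\end{document}
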